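\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{stheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\he}[1]{\mathbb H^{#1}}
\newcommand{\mc}{\mathcal}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An elementary construction of continuous primitives]
{An elementary construction of continuous primitives of differential forms in Euclidean spaces and Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baldi, Franchi and Pansu proved that, in Euclidean spaces and Heisenberg groups, an exact (Rumin) form of degree at least $2$ in the critical Lebesgue space has a continuous primitive vanishing at infinity, with a uniform estimate. We give a short proof that covers all cases at once. The primitive is the sum of an explicit series, dominated at every point by a telescoping one. The proof uses no duality, $L^1$ estimate, singular integral or Laplacian.

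\bigskip

Baldi, Franchi et Pansu ont montr\'e que, dans les espaces euclidiens et les groupes de Heisenberg, une forme (de Rumin) exacte de degr\'e au moins $2$, dans l'espace de Lebesgue critique, a une primitive continue nulle \`a l'infini, avec une estimation uniforme. Nous en donnons une preuve courte, commune \`a tous les cas. La primitive est la somme d'une s\'erie explicite, domin\'ee en tout point par une s\'erie t\'elescopique. La preuve n'utilise ni dualit\'e, ni estimation $L^1$, ni int\'egrale singuli\`ere, ni laplacien.
\end{abstract}

\keywords{Heisenberg groups, Rumin's complex, Poincar\'e inequalities, Bourgain--Brezis estimates}
\subjclass{58A10, 35R03, 26D15, 46E35}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}

A closed form with coefficients in $L^n(\R^n)$, $n\ge2$, has a primitive with gradient in $L^n$, but this primitive need not be bounded. In degree $1$ there is no remedy, since primitives differ by constants. In higher degree any exact form may be added, and J.~Bourgain \& H.~Brezis found that this freedom is enough to reach a bounded primitive, first in top degree \cite{BB03} and then in general \cite{BB07}. They also showed that no bounded linear operator can make the choice.

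For continuous solutions in top degree and their decay at infinity, see \cite{BB03}, T.~De~Pauw \& M.~Torres \cite{DT}, L.~Moonens \& T.~Picon \cite{MP} and, in Carnot groups, A.~Baldi \& F.~Montefalcone \cite{BM}. A.~Baldi, B.~Franchi \& P.~Pansu treated all degrees $h\ge 2$, both for de Rham's complex on $\R^n$ and for Rumin's complex $(E_0^\bullet,d_c)$ on the Heisenberg group $\he n$. The purpose of this paper is to give a direct proof of their result, \cite[Theorem~1]{BFP}.

Below, differentials are taken in the sense of distributions, and $\mc C_0$ stands for continuous forms vanishing at infinity.

\begin{stheorem}[Baldi--Franchi--Pansu]\label{main}
Let $\omega$ be a closed (for instance, exact) $h$-form with coefficients in $L^p$, in one of the following settings:
\begin{itemize}
\item[i)] de Rham's complex on $\R^n$, with $2\le h\le n$ and $p=n$;
\item[ii)] Rumin's complex on $\he n$, with $2\le h\le 2n+1$, $h\ne n+1$ and $p=2n+2$;
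\item[iii)] Rumin's complex on $\he n$, with $h=n+1$ and $p=n+1$.
\end{itemize}
Then $\omega$ has a primitive $\phi\in\mc C_0$, in the same complex, such that
$$
\|\phi\|_\infty\le C\|\omega\|_p ,
$$
where $C$ depends only on $n$.
\end{stheorem}

The construction also yields the versions of this theorem proved in \cite{BFP} for balls, for compact manifolds, and for data in the dual of a Beppo Levi space.

\subsection{The method}

The proof in \cite{BFP} applies the closed range theorem to an estimate for currents of finite mass. That estimate comes from the $L^1$-Poincar\'e inequalities of \cite{BFP3} and the Gagliardo--Nirenberg inequalities of \cite{BFP1}. These depend in turn on the fundamental solution of Rumin's Laplacian, on singular integrals, and on an inequality of S.~Chanillo \& J.~Van Schaftingen \cite{CVS}. Case iii) requires a second argument in different function spaces.

In $\R^n$, the $L^1$ estimate has a short proof by slicing \cite{VS,LS}, to be combined with Calder\'on--Zygmund theory and the Hahn--Banach theorem. Recent results on other critical Sobolev spaces \cite{Ar,DDSWY} also go through duality. The constructive proofs of \cite{BB03,BB07,WY} rest on a delicate nonlinear approximation lemma; they give in addition a Sobolev estimate on the primitive, which is not part of Theorem~\ref{main} and which we do not address. For the Euclidean divergence equation, explicit bounded solutions were found by A.~Cohen, R.~DeVore \& E.~Tadmor \cite{CDT}.

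We use none of these results. Apart from the formal properties of Rumin's complex, our tools are Cartan's formula, Leibniz' rule and H\"older's inequality. Put $\nu=|\omega|^p\,dx$, and let $m_t(x)$ be a softened version of $\nu(B(x,t))$. There are three steps.

\begin{enumerate}
\item Cartan's formula gives $\omega=\sum_{j\in\Z}d_cu_j$, where $u_j$ is a local average of $\omega$ at scale $t=2^j$. Because $p$ is critical, H\"older's inequality gives $|u_j|\le Cm_t^{1/p}$. This bound is not summable in $j$.
\item Since $h\ge2$, we can make $u_j$ vanish at any prescribed point $y$ by subtracting an exact form. We average this correction over $y$, \emph{with respect to the measure $\nu$}. The bound then improves by the factor $(m_{2t}-m_t)/m_{2t}$.
\item The corrected forms thus satisfy $|\phi_j|\le C(m_{2t}^{1/p}-m_t^{1/p})$. These bounds telescope, and their sum is at most $C\|\omega\|_p$.
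\end{enumerate}

Several ingredients have precedents. Step (1) adapts de Rham's regularization \cite{dR}; see also the averaged homotopy of T.~Iwaniec \& A.~Lutoborski \cite{IL}. The correction at one point, by polynomial primitives of constant forms, is the device with which P.~Bousquet \& J.~Van Schaftingen proved Hardy inequalities \cite{BVS}; see \cite{VSY} for stratified groups. Bounding first moments of a measure by increments of a monotone quantity is an idea used, on the $L^1$ side and in integrated form, by D.~Stolyarov \cite{St} and then in \cite{DDSWY}. What is new here, to our knowledge, is the averaging of the correction against $\nu$ (Lemma~\ref{measure}) and the resulting pointwise bound on an explicit primitive.

\subsection{Organization of the paper}

Section~\ref{groups} sets the notation. Section~\ref{rumin} recalls Rumin's complex and carries out step (1). Step (2) is done in Section~\ref{correction}, and Section~\ref{proof} completes the proof of Theorem~\ref{main}. The variants of the theorem are derived in Section~\ref{variants}.

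\section{Euclidean spaces and Heisenberg groups}\label{groups}

\subsection{Definitions}

Throughout, $\G$ is $\R^n$ or $\he n$, with unit $e$ and Lebesgue measure $dx$, which is bi-invariant.

On $\R^n$ we set $\delta_tx=tx$, $\rho(x)=|x|$, $W_i=\partial_i$ and $Q=n$. On $\he n=\mathbb C^n\times\R$ we set $Q=2n+2$ and
\begin{gather*}
(z,\tau)(z',\tau')=\big(z+z',\,\tau+\tau'+\tfrac12\,\mathrm{Im}(\bar z\cdot z')\big),\\
\delta_t(z,\tau)=(tz,t^2\tau),\qquad \rho(z,\tau)=(|z|^4+16\tau^2)^{1/4},
\end{gather*}
and $W_1,\dots,W_{2n}$ are the standard left-invariant horizontal vector fields.

In both cases the dilations $\delta_t$ are automorphisms with Jacobian $t^Q$, the $W_i$ generate the Lie algebra, and $W_i(f\circ\delta_t)=t\,(W_if)\circ\delta_t$. The function $\rho^4$ is a polynomial, and $\rho(x,y):=\rho(y^{-1}x)$ is a left-invariant distance whose balls $B(x,t)$ have volume $ct^Q$.

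For a word $I=(i_1,\dots,i_s)$ we write $W^I=W_{i_1}\cdots W_{i_s}$ and $|I|=s$. The size of a smooth vector-valued function $u$ at the point $x$ and at scale $t$ is measured by
$$
[u]_t(x):=\sum_{0\le |I|\le2}t^{|I|}\,|W^Iu(x)| .
$$

\subsection{Convolution}

\begin{definition}
An \emph{averaging operator} is an operator on vector-valued functions, or distributions, of the form
$$
Af(x)=\int a(y^{-1}x)f(y)\,dy=\int a(g^{-1})f(xg)\,dg,
$$
where the matrix-valued kernel $a$ is smooth and compactly supported in $B(e,1)$. For $t>0$ we set $A_tf=\big(A(f\circ\delta_t)\big)\circ\delta_{1/t}$, so that $A_t$ has kernel $t^{-Q}a\circ\delta_{1/t}$.
\end{definition}

Composing an averaging operator with a left-invariant differential operator, on either side, gives an averaging operator. Indeed, one differentiates the first integral in $x$, or integrates by parts in the second. Differentiation also gives
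\begin{equation}\label{local bound}
[A_tf]_t(x)\le C_A\,t^{-Q}\int_{B(x,t)}|f| .
\end{equation}
If $\int a=\Id$, then $A_tf\to f$ in the sense of distributions as $t\to0$.

\section{Rumin's complex of differential forms}\label{rumin}

\subsection{Formal properties}

Let $(\Omega^\bullet,d)$ be de Rham's complex on $\G$. We denote by $(E_0^\bullet,d_c)$ Rumin's complex if $\G=\he n$, and de Rham's complex again if $\G=\R^n$. Each $E_0^i$ consists of the sections of a left-invariant subbundle of $\bigwedge^iT^*\G$. We identify a form with its vector of coefficients in an orthonormal left-invariant frame.

Define the weights $w_i=i$, except that $w_i=i+1$ when $\G=\he n$ and $i>n$. We need the following facts, which belong to the construction of the complex \cite{R94,R99}; see also \cite[Section~3]{BFP}.

\begin{itemize}
\item[(R1)] If $\alpha\in E_0^i$, the coefficients of $\delta_t^*\alpha$ are $t^{w_i}\alpha\circ\delta_t$.
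\item[(R2)] The operator $d_c:E_0^i\to E_0^{i+1}$ is a matrix whose entries are linear combinations, with constant coefficients, of the $W^I$ with $|I|=w_{i+1}-w_i\in\{1,2\}$. In particular it commutes with left translations and with the $\delta_t^*$.
\item[(R3)] There are left-invariant differential operators $L:E_0^\bullet\to\Omega^\bullet$ and $P:\Omega^\bullet\to E_0^\bullet$, commuting with the $\delta_t^*$, such that
$$
dL=Ld_c,\qquad d_cP=Pd,\qquad PL=\Id .
$$
\end{itemize}

On $\R^n$, $L=P=\Id$. On $\he n$, in the usual notation, $L=\Pi_E|_{E_0}$ and $P=\Pi_{E_0}\Pi_E$. Here $\Pi_{E_0}$ is the orthogonal projection onto $E_0^\bullet$, and $\Pi_E=\Id-d_0^{-1}d-dd_0^{-1}$ is Rumin's projector, built from the algebraic, weight-preserving part $d_0$ of $d$.

From now on we fix $2\le h\le\dim\G$ and set
$$
k:=w_h-w_{h-1}.
$$
In each of the three cases of Theorem~\ref{main}, the exponent is $p=Q/k$, and $p>1$.

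\subsection{A homotopy between consecutive scales}

\begin{lemma}\label{homotopy}
There are averaging operators $S:E_0^h\to E_0^h$, $K:E_0^h\to E_0^{h-1}$ and $K':E_0^{h+1}\to E_0^h$ such that the kernel of $S$ has integral $\Id$ and
\begin{equation}\label{eq homotopy}
S_t\omega-S_{2t}\omega=d_c\big(t^kK_t\omega\big)+t^{w_{h+1}-w_h}K'_t\,d_c\omega
\end{equation}
for all $t>0$ and all $h$-forms $\omega$ with distributional coefficients.
\end{lemma}

\begin{proof}
Let $r_g(x)=xg$, and fix $J\in C_c^\infty(B(e,\frac12))$ with $\int J=1$. For $\alpha\in\Omega^\bullet$ put
$$
\Sigma^t\alpha=\int J(g)\,r_{\delta_tg}^*\alpha\,dg .
$$
Since $r_{\delta_tg}=\delta_t\circ r_g\circ\delta_{1/t}$, we have $\Sigma^t=\delta_{1/t}^*\Sigma^1\delta_t^*$. Moreover $\Sigma^t\alpha\to\alpha$ in $C^\infty$ as $t\to0$.

Let $V_{t,g}$ be the left-invariant vector field whose value at $\delta_tg$ is $\partial_t(\delta_tg)$. Cartan's formula reads
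$\partial_t\,r_{\delta_tg}^*\alpha=r_{\delta_tg}^*(d\iota_{V_{t,g}}+\iota_{V_{t,g}}d)\alpha$. Hence
$$
\Sigma^1-\Sigma^2=dH+Hd,\qquad\text{where}\quad
H\alpha=-\int_1^2\!\!\int J(g)\,r_{\delta_tg}^*\,\iota_{V_{t,g}}\alpha\,dg\,dt .
$$

Right translations preserve the space of left-invariant forms. So the coefficients of $r_g^*\alpha$ at $x$ are $M(g)\alpha(xg)$, for a smooth matrix $M(g)$. Likewise $\iota_{V_{t,g}}$ acts by a matrix that is smooth in $(t,g)$ and independent of $x$. Taking $\delta_tg$ as the variable of integration, we see that $\Sigma^1$ and $H$ are averaging operators.

Let $S=P\Sigma^1L$, and let $K$ and $K'$ be $PHL$ in degrees $h$ and $h+1$. These are averaging operators. By (R1) and (R3), $S_t=P\Sigma^tL$, and therefore $S_1-S_2=d_cK+K'd_c$. Conjugating by $\delta_t^*$ gives \eqref{eq homotopy} for smooth forms, hence for distributions by density.

Finally, let $s$ be the kernel of $S$. If $\xi\in E_0^h$ has constant coefficients, then $(\int s)\xi=S_t\xi\to PL\xi=\xi$ as $t\to0$. Thus $\int s=\Id$.
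\end{proof}

\section{Correction by exact forms at a single scale}\label{correction}

\subsection{Correction at a point}

The next lemma is the only place where the assumption $h\ge2$ is needed. It is the analogue for $d_c$ of the computation in \cite{BVS} mentioned above.

\begin{lemma}\label{point}
There is a smooth compactly supported matrix-valued function $R$ such that the operators $R_y:E_0^{h-1}\to E_0^{h-2}$ defined by $R_yu(x)=R(y^{-1}x)u(x)$ satisfy
$$
|u-d_cR_yu|(x)\le C\,\frac{\rho(x,y)}{1+\rho(x,y)}\,[u]_1(x)
$$
for all smooth $u\in E_0^{h-1}$ and all $x,y\in\G$.
\end{lemma}

\begin{proof}
By left invariance we may take $y=e$. Let $(\xi_i)$ be the left-invariant frame of $E_0^{h-1}$, let $w=w_{h-1}\ge1$, and let $Z$ be the vector field generating the flow $s\mapsto\delta_{\exp s}$.

By (R2), $d_c\xi_i=0$. So $L\xi_i$ is closed, and $\delta_t^*L\xi_i=t^wL\xi_i$. Cartan's formula gives $d\iota_ZL\xi_i=wL\xi_i$. Hence the smooth forms $\eta_i=w^{-1}P\iota_ZL\xi_i$ satisfy
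$$
d_c\eta_i=\xi_i,\qquad \delta_t^*\eta_i=t^w\eta_i .
$$
By (R1), the coefficients of $\eta_i$ are homogeneous of degree $\ell=w_{h-1}-w_{h-2}$, which is the order of $d_c$ on $E_0^{h-2}$. Consequently
\begin{equation}\label{vanish}
W^I\eta_i(e)=0\qquad\text{for }|I|<\ell .
\end{equation}

Choose $\chi\in C_c^\infty(\G)$ equal to $1$ near $e$. For $u=\sum u_i\xi_i$, set $R_eu=\sum u_i\chi\eta_i$. By (R2) and Leibniz' rule for the $W_i$,
$$
u-d_cR_eu=\sum_iu_i\big(\xi_i-d_c(\chi\eta_i)\big)+\sum_i\sum_{1\le|I|\le\ell}(W^Iu_i)\,c_{i,I},
$$
where the entries of $c_{i,I}$ are linear combinations of those of the $W^{I'}(\chi\eta_i)$ with $|I'|=\ell-|I|$. The forms $\xi_i-d_c(\chi\eta_i)$ and $c_{i,I}$ are smooth and bounded. They all vanish at $e$, the latter by \eqref{vanish}. Near $e$ the Euclidean norm is at most $C\rho$, so these forms are bounded by $C\rho/(1+\rho)$.
\end{proof}

In $\R^n$ the correction is simply $R_yu(x)=\frac1{h-1}\,\chi(x-y)\,\iota_{x-y}u(x)$.

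\subsection{Correction along a measure}

For a nonzero finite positive Borel measure $\nu$ on $\G$ and $t>0$, set
$$
m_t(x):=\int\frac{t}{t+\rho(x,y)}\,d\nu(y).
$$
Directly from the definition,
\begin{equation}\label{mass}
0<m_t\le m_{2t}\le2m_t,\qquad \tfrac12\,\nu(B(x,t))\le m_t(x)\le\nu(\G).
\end{equation}

\begin{lemma}\label{measure}
For every smooth $u\in E_0^{h-1}$ and every $t>0$ there is a smooth $\tilde u\in E_0^{h-1}$ such that $d_c\tilde u=d_cu$ and, at every point,
$$
|\tilde u|\le C\,[u]_t\,\frac{m_{2t}-m_t}{m_{2t}} .
$$
The constant $C$ does not depend on $u$, $t$ or $\nu$.
\end{lemma}

\begin{proof}
Replacing $u$ by $u\circ\delta_t=t^{-w_{h-1}}\delta_t^*u$, and $\nu$ by its image under $\delta_{1/t}$, we may assume $t=1$.

The function $b=(1+\rho^4)^{-1/4}$ is smooth and comparable to $(1+\rho)^{-1}$. Each $W^I(\rho^4)$ is a homogeneous polynomial of degree at most $4$, so it is $O(1+\rho^4)$. It follows that $|W^Ib|\le C_Ib$ for all $I$. Put
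$$
\pi_y(x)=\frac{b(y^{-1}x)}{\int b(g^{-1}x)\,d\nu(g)},\qquad\text{so that}\quad \int\pi_y(x)\,d\nu(y)=1 .
$$
As functions of $x$, the numerator and the denominator both inherit the bounds $|W^I\cdot|\le C_I|\cdot|$ from $b$. Hence
\begin{equation}\label{partition}
|W^I\pi_y(x)|\le C_I'\,\pi_y(x)\le\frac{C_I''}{(1+\rho(x,y))\,m_1(x)},
\end{equation}
with constants independent of $\nu$. In particular we may differentiate under the integral sign in the definition
\begin{equation}\label{formula}
\tilde u:=u-d_c\int R_y(\pi_yu)\,d\nu(y)=\int\big(\pi_yu-d_cR_y(\pi_yu)\big)\,d\nu(y).
\end{equation}

The first expression shows that $\tilde u$ is smooth and that $d_c\tilde u=d_cu$. In the second, we apply Lemma~\ref{point} to $\pi_yu$ and use \eqref{partition}:
$$
|\tilde u(x)|\le C\,\frac{[u]_1(x)}{m_1(x)}\int\frac{\rho(x,y)}{(1+\rho(x,y))^2}\,d\nu(y).
$$
For $s\ge0$ we have
$$
\frac{s}{(1+s)^2}\le\frac{2s}{(1+s)(2+s)}=2\Big(\frac2{2+s}-\frac1{1+s}\Big).
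$$
So the last integral is at most $2(m_2(x)-m_1(x))$. Since $m_1\ge m_2/2$, the lemma follows.
\end{proof}

\section{Continuous primitives: proof of Theorem \ref{main}}\label{proof}

\begin{proposition}\label{sum}
Let $1<p<\infty$, let $A$ be an averaging operator with values in $E_0^{h-1}$, and let $f\in L^p(\G)$. For $j\in\Z$ set $u_j=2^{jQ/p}A_{2^j}f$. Then there are smooth forms $\phi_j\in\mc C_0$ with $d_c\phi_j=d_cu_j$, such that $\sum_j|\phi_j|$ converges uniformly on $\G$ and
$$
\sum_{j\in\Z}|\phi_j|\le C\|f\|_p,
$$
where $C$ does not depend on $f$.
\end{proposition}

\begin{proof}
We may assume $f\ne0$. Let $\nu=|f|^p\,dx$, and let $\phi_j$ be the form that Lemma~\ref{measure} associates with $u_j$ at scale $t=2^j$. Put
$$
a_j(x)=t^{Q/p-Q}\int_{B(x,t)}|f|,\qquad \eps_j=\sup_xa_j(x).
$$
By \eqref{local bound}, $[u_j]_t\le Ca_j$. Lemma~\ref{measure}, H\"older's inequality and \eqref{mass} then give
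\begin{equation}\label{two bounds}
|\phi_j|\le Ca_j\,\frac{m_{2t}-m_t}{m_{2t}},\qquad
a_j(x)\le C\nu(B(x,t))^{1/p}\le Cm_{2t}(x)^{1/p}.
\end{equation}
Since $\nu$ is finite, $\nu(B(x,t))\to0$ as $x\to\infty$. Thus $\phi_j\in\mc C_0$.

By \eqref{two bounds}, $\eps_j\le C\|f\|_p$. We claim that $\eps_j\to0$ as $|j|\to\infty$. If $f\in L^1\cap L^\infty$, this follows from
$$
\eps_j\le C\min\big(t^{Q/p}\|f\|_\infty,\ t^{Q/p-Q}\|f\|_1\big).
$$
The general case follows by density, because the $\eps_j$ are uniformly bounded seminorms on $L^p$.

Let $\gamma=1/(2p)$. Then $a_j\le\eps_j^{1/2}a_j^{1/2}\le C\eps_j^{1/2}m_{2t}^\gamma$. By concavity of $s\mapsto s^\gamma$,
$$
|\phi_j|\le C\eps_j^{1/2}\,m_{2t}^{\gamma-1}(m_{2t}-m_t)
\le\frac C\gamma\,\eps_j^{1/2}\,\big(m_{2^{j+1}}^\gamma-m_{2^j}^\gamma\big).
$$
The differences on the right are nonnegative and telescope. At every point their sum is at most $\nu(\G)^\gamma=\|f\|_p^{1/2}$. Hence, for every $N\ge0$,
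$$
\sum_{|j|\ge N}|\phi_j|\le C\,\|f\|_p^{1/2}\,\sup_{|j|\ge N}\eps_j^{1/2}\qquad\text{on }\G .
$$
Taking $N=0$ gives the estimate, and letting $N\to\infty$ gives uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition~\ref{sum} with $A=K$, $f=\omega$ and $p=Q/k$, so that $u_j=2^{jk}K_{2^j}\omega$. The form $\phi=\sum_j\phi_j$ belongs to $\mc C_0$ and satisfies $\|\phi\|_\infty\le C\|\omega\|_p$. Since $d_c\omega=0$, Lemma~\ref{homotopy} gives
$$
d_c\sum_{j=-N}^{N-1}\phi_j=\sum_{j=-N}^{N-1}d_cu_j=S_{2^{-N}}\omega-S_{2^N}\omega .
$$
Let $N\to\infty$. The kernel of $S$ has integral $\Id$, so $S_{2^{-N}}\omega\to\omega$ in the sense of distributions. By H\"older's inequality, $\|S_{2^N}\omega\|_\infty\le C2^{-NQ/p}\|\omega\|_p\to0$. Therefore $d_c\phi=\omega$.
\end{proof}

The primitive depends nonlinearly on $\omega$ only through the measure $\nu$ in \eqref{formula}.

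\section{Beppo Levi data, locally defined forms and compact manifolds}\label{variants}

The proof of Theorem~\ref{main} is complete. We now recover its three companions in \cite{BFP}.

\subsection{Distributional data in degree $n+1$}

The forms in the next statement are the closed elements of the dual of the Beppo Levi space $BL^{1,Q/(Q-1)}$ used in \cite{BFP}.

\begin{theorem}
Let $\omega=\sum_iW_if_i$ be a closed Rumin $(n+1)$-form on $\he n$, where $f=(f_i)\in L^Q$ and the $W_i$ act on coefficients. Then $\omega$ has a primitive $\phi\in\mc C_0$ with $\|\phi\|_\infty\le C\|f\|_Q$.
\end{theorem}

\begin{proof}
Here $k=2$. The averaging operator $Af=\sum_iKW_if_i$ satisfies $t^2K_t\omega=tA_tf$. In the same way, $\|S_t\omega\|_\infty\le Ct^{-2}\|f\|_Q$. Apply Proposition~\ref{sum} to $A$ and $f$ with exponent $Q$, and conclude as in the proof of Theorem~\ref{main}.
\end{proof}

\subsection{The interior result}

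Let again $p=Q/k$. Suppose that $\omega\in L^p(\G,E_0^h)$ is closed on an open set $U$, and fix $r=2^{j_0}$. With $u_j$ and $\phi_j$ as in the proof of Theorem~\ref{main}, we keep only the small scales:
$$
T\omega=\sum_{j<j_0}u_j,\qquad \Phi(\omega)=\sum_{j<j_0}\phi_j .
$$
Young's inequality gives $\|W^Iu_j\|_p\le C2^{j(k-|I|)}\|\omega\|_p$, so $W^IT\omega\in L^p$ for $|I|<k$. The form $\Phi(\omega)$ is continuous and bounded by $C\|\omega\|_p$. By \eqref{two bounds}, it vanishes at distance greater than $r$ from the support of $\omega$. Summing \eqref{eq homotopy}, we get
\begin{equation}\label{truncated}
d_c\Phi(\omega)=d_cT\omega=\omega-S_r\omega\quad\text{on }U_r:=\{x:\overline{B(x,r)}\subset U\}.
\end{equation}

\begin{theorem}
Let $\lambda>1$. Every closed form $\omega\in L^p(B(e,\lambda),E_0^h)$ has a primitive $\phi$ on $B(e,1)$ which is continuous up to the boundary and satisfies $\|\phi\|_\infty\le C_\lambda\|\omega\|_p$.
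\end{theorem}

\begin{proof}
Extend $\omega$ by zero and choose $r$ with $1+2r<\lambda$. By \eqref{truncated}, the smooth form $LS_r\omega$ is closed on the star-shaped set $B(e,1+r)$. Each of its derivatives is bounded there by a constant times $\|\omega\|_p$. The radial formula of the classical Poincar\'e lemma gives a de Rham primitive $\beta$ with bounds of the same kind. Take $\phi=\Phi(\omega)+P\beta$.
\end{proof}

\subsection{Compact Riemannian and contact manifolds}

Rumin's complex is defined on every contact manifold and is preserved by contactomorphisms. There are still differential operators $L$ and $P$ satisfying the three identities in (R3) \cite{R94,R99}. We also use two theorems of de Rham \cite{dR} about compact manifolds without boundary: exact currents form a closed subspace, and a smooth form that is exact as a current has a smooth primitive.

\begin{theorem}
Let $M$ be a compact manifold without boundary, either Riemannian of dimension $n$ or contact sub-Riemannian of dimension $2n+1$. Let $h$ and $p$ be as in the corresponding case of Theorem~\ref{main}. Then every exact $h$-form $\omega\in L^p(M)$ has a continuous primitive $\phi$ with $\|\phi\|_\infty\le C_M\|\omega\|_p$.
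\end{theorem}

\begin{proof}
Let $U$ be a relatively compact open subset of a chart (a Darboux chart in the contact case), and let $\chi\in C_c^\infty(U)$. Extend $\omega|_U$ by zero to $\G$, and choose $r$ so that $\chi$ is supported in $U_r$. By Leibniz' rule and \eqref{truncated}, the closed form $\omega'=d_c(\chi T\omega)$ belongs to $L^p(\G)$. Both $\Phi(\omega')$ and $S_r\omega'$ are compactly supported in $U$. Applying \eqref{truncated} to $\omega'$, we obtain on $M$
$$
\omega-d_c\Phi(\omega')=\omega-d_c(\chi T\omega)+S_r\omega' .
$$
This is again an exact $L^p$ form. By \eqref{truncated}, it is smooth in the interior of $\{\chi=1\}$. It is also smooth on every open set where $\omega$ is, because the kernel of $T$ is compactly supported and smooth away from $e$.

Repeat this with finitely many cut-off functions such that the interiors of the sets $\{\chi=1\}$ cover $M$. We arrive at $\omega=d_c\psi+\sigma$, with $\psi$ continuous and $\sigma$ smooth and exact. Then $L\sigma=d\beta$ for a smooth $\beta$, and $\psi+P\beta$ is a continuous primitive of $\omega$.

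Finally, $\omega$ is exact if and only if $L\omega$ is. So the exact $L^p$ forms make up a Banach space. We have shown that $d_c$ maps the Banach space $\{\phi\text{ continuous}:d_c\phi\in L^p\}$, with its graph norm, onto it. The open mapping theorem gives the estimate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D.~Ars\'enio, \emph{The trace-free Beurling--Ahlfors transform and the Bourgain--Brezis problem for Hodge systems}, arXiv:2608.04237.

\bibitem{BFP1} A.~Baldi, B.~Franchi and P.~Pansu, \emph{Gagliardo--Nirenberg inequalities for differential forms in Heisenberg groups}, Math. Ann. \textbf{365} (2016), 1633--1667.

\bibitem{BFP3} A.~Baldi, B.~Franchi and P.~Pansu, \emph{$L^1$-Poincar\'e inequalities for differential forms on Euclidean spaces and Heisenberg groups}, Adv. Math. \textbf{366} (2020), 107084.

\bibitem{BFP} A.~Baldi, B.~Franchi and P.~Pansu, \emph{Continuous primitives for higher degree differential forms in Euclidean spaces, Heisenberg groups and applications}, arXiv:2403.16602.

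\bibitem{BM} A.~Baldi and F.~Montefalcone, \emph{The distributional divergence of horizontal vector fields vanishing at infinity on Carnot groups}, Matematiche (Catania) \textbf{78} (2023).

\bibitem{BB03} J.~Bourgain and H.~Brezis, \emph{On the equation $\operatorname{div}Y=f$ and application to control of phases}, J. Amer. Math. Soc. \textbf{16} (2003), 393--426.

\bibitem{BB07} J.~Bourgain and H.~Brezis, \emph{New estimates for elliptic equations and Hodge type systems}, J. Eur. Math. Soc. \textbf{9} (2007), 277--315.

\bibitem{BVS} P.~Bousquet and J.~Van Schaftingen, \emph{Hardy--Sobolev inequalities for vector fields and canceling linear differential operators}, Indiana Univ. Math. J. \textbf{63} (2014), 1419--1445.

\bibitem{CVS} S.~Chanillo and J.~Van Schaftingen, \emph{Subelliptic Bourgain--Brezis estimates on groups}, Math. Res. Lett. \textbf{16} (2009), 487--501.

\bibitem{CDT} A.~Cohen, R.~DeVore and E.~Tadmor, \emph{Constructions of bounded solutions of $\operatorname{div}\mathbf u=f$ in critical spaces}, arXiv:2405.12703.

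\bibitem{DDSWY} X.~Dai, W.~Deng, Y.~Shi, T.~Wu and Y.~Yang, \emph{Bounded representatives in critical Sobolev--Hodge spaces}, arXiv:2608.07845.

\bibitem{DT} T.~De Pauw and M.~Torres, \emph{On the distributional divergence of vector fields vanishing at infinity}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{141} (2011), 65--76.

\bibitem{dR} G.~de Rham, \emph{Differentiable manifolds. Forms, currents, harmonic forms}, Grundlehren Math. Wiss. 266, Springer, 1984.

\bibitem{IL} T.~Iwaniec and A.~Lutoborski, \emph{Integral estimates for null Lagrangians}, Arch. Rational Mech. Anal. \textbf{125} (1993), 25--79.

\bibitem{LS} L.~Lanzani and E.~M.~Stein, \emph{A note on div curl inequalities}, Math. Res. Lett. \textbf{12} (2005), 57--61.

\bibitem{MP} L.~Moonens and T.~Picon, \emph{Continuous solutions for divergence-type equations associated to elliptic systems of complex vector fields}, J. Funct. Anal. \textbf{275} (2018), 1073--1099.

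\bibitem{R94} M.~Rumin, \emph{Formes diff\'erentielles sur les vari\'et\'es de contact}, J. Differential Geom. \textbf{39} (1994), 281--330.

\bibitem{R99} M.~Rumin, \emph{Differential geometry on C-C spaces and application to the Novikov--Shubin numbers of nilpotent Lie groups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 985--990.

\bibitem{St} D.~Stolyarov, \emph{Fractional integration of summable functions: Maz'ya's $\Phi$-inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{25} (2024).

\bibitem{VS} J.~Van Schaftingen, \emph{Estimates for $L^1$-vector fields}, C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 181--186.

\bibitem{VSY} J.~Van Schaftingen and P.-L.~Yung, \emph{Limiting Sobolev and Hardy inequalities on stratified homogeneous groups}, arXiv:2007.14532.

\bibitem{WY} Y.~Wang and P.-L.~Yung, \emph{A subelliptic Bourgain--Brezis inequality}, J. Eur. Math. Soc. \textbf{16} (2014), 649--693.

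\end{thebibliography}

\end{document}
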